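# Algebraic decay in the two-dimensional Bose gas: A microscopic bound set by the superfluid density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first order correlation function $g_1(r)$ of the uniform two-dimensional (2d) quantum Bose gas in continuous space, with a smooth repulsive pair potential. Phase-only theories predict the decay exponent $1/(n_s\lambda^2)$, but insert the superfluid density $n_s$ by hand. We first define a normal density $n_n$ directly from the Gibbs state, by a variational formula that reproduces Landau's result in the Bogoliubov approximation. We then prove that $g_1$ decays at least with the exponent $1/(n_s\lambda^2)$, where $n_s=n-n_n$, at any temperature, chemical potential and interaction strength. We also show that $n_n$ is strictly positive and does not exceed the normal density defined by transverse momentum fluctuations. The bound is therefore strictly stronger than the exponent $1/(n\lambda^2)$ obtained by rotating the phase alone.

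## 1. Introduction

A 2d Bose fluid has no true long-range order at non-zero temperature. Its superfluid state is instead expected to obey

$$g_1(r)\propto r^{-\eta},\qquad \eta=\frac{1}{n_s\lambda^2},\tag{1}$$

where $\lambda$ is the thermal wavelength. This relation is what allows an interference experiment to be read as a measurement of the superfluid density. In this paper we derive one half of it, an upper bound on $g_1$, from the many-body Hamiltonian.

### 1.1 Which density sets the exponent?

In their review, Hadzibabic and Dalibard [1] obtain eq. (1) from a Hamiltonian for the phase, in which the total density $n$ is replaced by $n_s$ on physical grounds. They point out that the link between coherence and flow might not survive outside such effective theories. The same link follows from Josephson's relation [2], which has been derived diagrammatically [3].

Rigorous results are more limited. For the continuum gas, condensation is excluded [4], and correlations decay exponentially at negative chemical potential [5]. On lattices, power-law bounds follow from the complex rotation of McBryan and Spencer [6] and its quantum version [7], with exponents that contain the bare coupling. Renormalized exponents have been obtained for classical spins. For the Villain model there is a strictly improved upper bound [8], and more recently the exact low-temperature asymptotics [9]. Related results hold for the XY model [10]. We know of no corresponding result for a quantum gas.

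For a uniform gas the obstacle is Galilean invariance. The cost of a phase twist is fixed by the $f$-sum rule, so a complex rotation gives the exponent $1/(n\lambda^2)$. The twist sets the whole fluid in motion, normal component included.

We get around this by comparing two snapshots of the gas, half a period apart in imaginary time. The normal component carries the density pattern with it, so its displacement can be read locally from the two snapshots and subtracted.

Several tools are borrowed. Subtracting a local corrector is the idea of Varadhan's non-gradient method [11], and we control sums of local terms in the manner of Stein and Bolthausen [12]. The kernel of §4.1 is that of Hastings [13]. Truncating occupation numbers before using a Lieb–Robinson bound, with thresholds that may grow with distance, is familiar for lattice bosons [14].

### 1.2 Outline of the paper

In Section 2 we define the normal density and state the result. In Section 3 we control large densities and momenta. Section 4 contains the main technical step: observables that are odd under exchange of the snapshots have short-range correlations, even in a superfluid. We use this in Section 5 to establish the properties of $n_n$, and in Section 6 to bound $g_1$. Open questions are collected in Section 7.

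## 2. The normal density from two snapshots of the gas

In this section we introduce the model (§2.1), its equilibrium phases (§2.2) and the normal density (§2.3). In §2.4 we compare the latter with familiar expressions.

### 2.1 The model

We set $\hbar=m=1$, so that $\lambda^2=2\pi\beta$. The bosons live on a square torus of integer side $L$, with grand-canonical Hamiltonian

$$H=\sum_i\Big(-\tfrac12\nabla_i^2-\mu\Big)+\sum_{i<j}V(x_i-x_j).$$

The potential is smooth, even, non-negative and compactly supported, with $V(0)>0$. We take its range as the unit of length. The parameters $\beta>0$ and $\mu\in\mathbb R$ are arbitrary.

Let $\rho=e^{-\beta H}/Z$, $g_1(x)={\rm Tr}[\rho\,\hat\Psi^\dagger(x)\hat\Psi(0)]$ and $\tau=\beta/2$. The operator $\Omega=\rho^{1/2}$ has a kernel $\Omega(X,Y)\ge0$, where $X,Y$ are particle configurations integrated with $dX=d^{2N}x/N!$. The probability measure

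$$\mathbb P=\Omega(X,Y)^2\,dX\,dY$$

is the joint law of the configurations at imaginary times $0$ and $\tau$. We call these the *slices*. They contain equal numbers of points. For a function $h$ we write

$$N_h(X)=\sum_{x\in X}h(x),\qquad D_h=N_h(Y)-N_h(X).$$

Adding a constant to $h$ does not change $D_h$.

Constants $C$ never depend on $L$. The symbol $O(\ell^{-\infty})$ denotes a quantity bounded by $C_j\ell^{-j}$ for every $j$.

### 2.2 Equilibrium phases

We do not assume that the equilibrium state is unique. As usual, we select phases by vanishingly weak perturbations. A *weak field* of scale $R\le L$ is a function $\Gamma(X,Y)>0$ such that, for some fixed $p$ and all configurations (repeated points allowed),

$$\mathbb E\,\Gamma=1,\qquad \Gamma\le R^p,\qquad \left|\ln\frac{\Gamma(X\cup u,Y\cup v)}{\Gamma(X,Y)}\right|\le\frac pR\,(1+|u-v|).\tag{2}$$

We write $\mathbb E_\Gamma F=\mathbb E[\Gamma F]$, and always take $R$ large in terms of $p$.

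A *phase* $\nu$ is a weak limit, as $R\to\infty$ at any fixed $p$, of the law $\Gamma\mathbb P$ averaged over translations in a square of side $\sqrt R$. The choice $\Gamma=1$ gives the ordinary thermodynamic limits. We denote by $n_\nu$ the density of a phase and set $n=\sup_\nu n_\nu$. Without coexistence, $n$ is simply the density of the gas.

Lemma 1 below gives tightness and uniform moment bounds. By compactness, the mean over such a square of a continuous, polynomially bounded local observable therefore lies within $o(1)$ of the range of its values in the phases.

### 2.3 The normal density and the main result

A *probe* is a two-component function $c=(c^1,c^2)$ whose components are finite sums of terms

$$A_1(X)A_2(Y)-A_2(X)A_1(Y).\tag{3}$$

Each $A_i$ is a smooth function, bounded together with its derivatives, of finitely many $N_h$ with $h\in C_c^\infty$. Let $c_z$ be the probe translated to the point $z$. In a phase $\nu$, its response to a rigid displacement of one slice, and its noise, are

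$$b_{ij}=\frac{d}{ds}E_\nu\big[c^i(X,Y+s\,e_j)\big]_{s=0},\qquad \sigma_{ij}=\int E_\nu\big[c_0^i\,c_z^j\big]\,d^2z .$$

The convergence of the integral is proved in §4.3. Let $\underline b$ be the infimum of $e\cdot b\,e$, and $\overline\sigma$ the supremum of $e\cdot\sigma e$, over all phases and unit vectors $e$. We define

$$n_n=\frac\beta4\,\sup_{c:\ \underline b>0}\ \frac{\underline b^{\,2}}{\overline\sigma},\qquad n_s=n-n_n.\tag{4}$$

The conventional normal density measures transverse momentum fluctuations at long wavelength [15]. For a fixed non-zero divergence-free field $w_1\in C_c^\infty$ and $w=w_1(\cdot/\ell)$, we take it to be

$$n_n^\perp=\liminf_{\ell\to\infty}\,\liminf_{L\to\infty}\ \frac{\beta\,{\rm Tr}[\rho\,\mathcal P_w^2]}{\int|w|^2},\qquad \mathcal P_w=\sum_i w(x_i)\cdot p_i .$$

**Theorem.**

*(a) For every $\alpha<1/(n_s\lambda^2)$ there is a constant $C$ such that, for all $L$ and $x$,*

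$$g_1(x)\le C\,|x|^{-\alpha}.$$

*If $n_s=0$, this holds for every $\alpha$.*

*(b) One has $0<n_n\le\min(n,n_n^\perp)$. In particular, (a) holds with an exponent strictly larger than $1/(n\lambda^2)$.*

### 2.4 Comparison with familiar expressions

The two remarks in this subsection explain the definition and are not used in the proofs.

First, $n_n^\perp$ is also given by a ratio of squared response to noise. One shears one slice and optimizes over *all* observables (see §5.3). In eq. (4) we allow only sums of local ones.

Second, consider the Bogoliubov approximation, with spectrum $\omega_k$. The density modes of the two slices are then jointly Gaussian, with correlation coefficient $1/\cosh(\beta\omega_k/2)$. A displacement multiplies their covariance by a phase factor. The optimal probe is quadratic, and each pair $\pm k$ contributes $2(k\cdot e)^2/\sinh^2(\beta\omega_k/2)$ to the ratio in eq. (4). This gives

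$$n_n=\beta\int\frac{d^2k}{(2\pi)^2}\,\frac{(k\cdot e)^2}{4\sinh^2(\beta\omega_k/2)},$$

which is Landau's formula.

## 3. Cutting off large densities and momenta

We will need a finite speed of propagation, which the continuum gas does not have. Here we show that crowded regions and fast particles are rare, also in a weak field, and we introduce bounded Hamiltonians that ignore them.

### 3.1 World lines

By the Feynman–Kac formula [16], $\Omega(X,Y)$ is an integral over families of Brownian paths of duration $\tau$ joining $X$ to $Y$ in any order. The weight is $Z^{-1/2}e^{\tau\mu|X|}\exp(-\int\sum V)$. Thus $\mathbb P$ is the law of the end points of two such families. Reversing one of them gives closed world lines of period $\beta$, whose law is invariant under shifts of imaginary time.

For a path $\omega$, let $\|\omega\|$ be its Hölder seminorm of order $1/3$. Let $U_\omega\geq0$ be its time-integrated interaction with the rest of its family.

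**Lemma 1.** *In any weak field, the sum of $1+\|\omega\|$ over the paths that start or end in a unit square has all its moments bounded. The bounds depend only on $V$, $\beta$ and $\mu$.*

*Proof.* Let $\Xi=\sum e^{\|\omega\|+U_\omega}$, summed over the paths of one family that start in the square $\square$. The factor $e^{U_\omega}$ cancels the interaction of $\omega$, so

$$\mathbb E_\Gamma\Xi=e^{\tau\mu}\int\Gamma\,\Omega(X,Y)\sum_{u\in X\cap\square,\ v\in Y}k(u,v)\,\Omega(X\setminus u,Y\setminus v)\,dX\,dY .$$

Here $k(u,v)\le Ce^{-|u-v|^2/C}$ is the Wiener integral of $e^{\|\omega\|}$ from $u$ to $v$.

Let $m_2<\infty$ be the largest mean square number of points in a unit square, in either slice. The Cauchy–Schwarz inequality and eq. (2) give

$$(\mathbb E_\Gamma\Xi)^2\le C\;\mathbb E_\Gamma\Big[\sum_{u\in X\cap\square,\ v\in Y}k(u,v)\Big]\int_\square du\int dv\;k(u,v)\,\mathbb E\,\Gamma(X\cup u,Y\cup v)\le Cm_2 .$$

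Now set $h=1+\ln(1+\Xi)$, so that $\|\omega\|\le h$ and $U_\omega\le h$ for each path in the sum. Suppose that $q$ of these paths start in a subsquare of sufficiently small fixed side. For a time $1/(Ch^3)$ they then interact pairwise with $V\ge V(0)/2$. Hence $q-1\le Ch^4$, and the sum of $1+\|\omega\|$ is at most $Ch^5$.

The same holds for the other slice and the other family. It follows that $m_2\le C(1+\sqrt{m_2})$. Thus $m_2$ and $\mathbb E_\Gamma\Xi$ are bounded, and so are all moments of $h$. ∎

A path that travels a distance $d$ has $\|\omega\|\ge d/C$. The number of paths that visit a unit square, or that pass near a given path, therefore also has bounded moments.

### 3.2 Switching off the field near a point

Set $\ell_*=R^{1/20}$ and fix a point $x$. Define $\Gamma_x$ by evaluating $\Gamma$ after the following operation in the disc $B_{2\ell_*}(x)$. We delete pairs until only one slice has points left in the disc, and move these points to $x$.

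Since the slices have equal sizes, $\Gamma_x$ depends only on the points outside the disc. It also satisfies $\Gamma_x\le R^p$.

Except on an event of probability $O(R^{-\infty})$, the disc contains at most $\ell_*^3$ points. Eq. (2) then gives $|\ln(\Gamma_x/\Gamma)|\le Cp\,\ell_*^4/R$. Consequently

$$\mathbb E\,|\Gamma-\Gamma_x|\le\ell_*^{-15},\tag{5}$$

and the moment bounds of §3.1 also hold with the weight $\Gamma_x$.

### 3.3 Bounded Hamiltonians

We use the local sine basis of Coifman and Meyer [17]. This is an orthonormal basis $e_{z,k}$, labelled by a unit cell $z$ and by $k\in\mathbb N^2$, of smooth functions supported within distance $1$ of their cell. For every $j$,

$$\|e_{z,k}\|_{H^j}\le C_j(1+|k|)^j,\qquad \sum_k(1+|k|)^{2j}|\langle e_{z,k},\phi\rangle|^2\le C_j\|\phi\|^2_{H^j},\tag{6}$$

where the last Sobolev norm is taken over this neighborhood of the cell.

Fock space is then a tensor product over cells. A smooth partition of unity gives $H=\sum_zh_z$, where $h_z$ acts on a block of cells of fixed size around $z$.

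Let $P_z(M)$ project on the states with at most $M$ particles in the modes of cell $z$, all having $|k|\le M$. For $\ell\le\ell_*$ we choose the thresholds

$$M_z=\ell_z^{1/10},\qquad \ell_z=\max(\ell,|z-x|).$$

Let $P^\ell$ be the product of all the $P_z(M_z)$, which has finite rank. Let $P^\ell_{[z]}$ be the product over the block of $z$, and $\check P^\ell_{[z]}$ the same product with thresholds $\sqrt{M_z}$. Then

$$\|h_zP^\ell_{[z]}\|\le CM_z^5=C\ell_z^{1/2},\qquad \|(1-P^\ell_{[z]})\,h_z\check P^\ell_{[z]}\|=O(\ell_z^{-\infty}).\tag{7}$$

The first bound follows from eq. (6). For the second, $h_z$ changes the number of particles in a cell by at most two. On the range of $\check P^\ell_{[z]}$ it produces vectors whose $H^j$ norm in each variable is at most $C_jM_z^{j/2+C}$. By eq. (6), their component on the modes $|k|>M_z$ has norm at most $C_jM_z^{-j/2+C}$.

The bounded Hamiltonian

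$$H^\ell=\sum_zP^\ell_{[z]}h_zP^\ell_{[z]}$$

commutes with $P^\ell$ and equals $P^\ell HP^\ell$ on its range.

We regard $\Omega$ as a vector in the Hilbert–Schmidt space. An operator $O$ acts on this space by left and right multiplication, $O^{\rm l}$ and $O^{\rm r}$. A function of $(X,Y)$ acts by multiplying kernels. We write $G=\Gamma_x^{1/2}$.

**Lemma 2.** *For cells within $3\ell_*/2$ of $x$, one has $\|(1-P_z(M))^{\rm l}\,G\Omega\|=O(M^{-\infty})$, and likewise on the right. For $G=1$ this holds in every cell.*

*Proof.* The number of particles in the modes of $z$ commutes with, and is bounded by, the number of points near $z$. Lemma 1 therefore controls the event that it exceeds $M$.

By eq. (6), the mean number of particles with $|k|>M$ is at most

$$C_jM^{-2j}\int\Gamma_x\,\|\Omega(X\cup\cdot\,,Y)\|_{H^j}^2\,dX\,dY .$$

Here we used that $\Gamma_x$ does not depend on the added point $u$.

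To differentiate in $u$, write the path starting there as a straight line plus a Brownian bridge. Each derivative brings down the displacement of this path, or an integral of derivatives of $V$ along it. Hence $|\partial_u^j\Omega|^2\le\Omega^2\,\mathbb E[\mathcal Q^2|X\cup u,Y]$, where $\mathcal Q$ is a polynomial in $\|\omega\|$ and in the number of paths passing near $\omega$. The integral is thus bounded, by §3.1 and §3.2. ∎

## 4. Short range of the odd correlations

The probes (3) change sign when the slices are exchanged. We now show that this forces their correlations to decay rapidly. We start from an exact identity (§4.1), justify the cutoffs in presence of the weight $G$ (§4.2), and then combine the two (§4.3).

### 4.1 An exact identity

Define the kernel $\gamma$ by

$$\int\gamma(t)\,e^{iEt}dt=\frac{\tanh(\tau E/2)}{E}=\sum_{j\ge1\ {\rm odd}}\frac{4/\tau}{E^2+(\pi j/\tau)^2}.$$

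It is positive, integrable and exponentially decaying. For a bounded Hamiltonian $H'$ with Heisenberg evolution $O(t)$, set

$$O^\pm=O^{\rm l}\pm O^{\rm r},\qquad \tilde O=\int\gamma(t)\,[H',O](t)\,dt .$$

If $O$ is Hermitian, then $\tilde O$ is anti-Hermitian. Let $\Omega'\propto Pe^{-\tau H'}$, where $P$ is a finite-rank projector that commutes with $H'$ and $O$. In an eigenbasis of $H'$ one reads off

$$O^-\Omega'=\tilde O^+\Omega'.\tag{8}$$

We combine this with the Lieb–Robinson bound [18], in the following form. Suppose that the terms of $H'$ have fixed range, and norm at most $J$ within distance $d+C$ of the support of $O$. Then $O(t)$ differs from an operator supported within distance $d$ of that support by at most $\|O\|e^{CJ|t|-d}$, times a polynomial in $d$ and in the size of the support.

By eq. (7), $H^\ell$ has $J\le C\ell_*^{1/2}$ in $B_{2\ell_*}(x)$. In a time $\ell_*^{1/3}$, operators therefore spread by less than $\ell_*^{9/10}$, up to errors $O(R^{-\infty})$.

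We call an operator *interior* if it is built from operators supported in $B_{3\ell_*/2}(x)$, with norms polynomial in $R$, by a bounded number of the following steps:

- sums and products;
- commutators with $H^\ell$;
- time evolutions, either for $|t|\le\ell_*^{1/3}$ or averaged against an exponentially decaying kernel.

Interior operators commute with $G$ up to $O(R^{-\infty})$. For interior $O$ commuting with $P^\ell$, and $\Psi=G\Omega'$ with $\Omega'\propto P^\ell e^{-\tau H^\ell}$ of norm at most one, eq. (8) becomes

$$O^-\Psi=\tilde O^+\Psi+O(R^{-\infty}).\tag{9}$$

### 4.2 The cutoffs do not change the weighted state

The weight $G$ can be as large as a power of $R$. We nevertheless need an error that is small in $\ell$, even when $\ell$ stays fixed as $R\to\infty$.

**Lemma 3.** *For each $j$ and each sufficiently large $\ell\le\ell_*$, there is a multiple $\Omega_\ell$ of $P^\ell e^{-\tau H^\ell}$, of norm at most one, such that $\|G(\Omega-\Omega_\ell)\|\le C_j\ell^{-j}$.*

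*Proof. Step 1: $\ell=\ell_*$.* Write $P=P^{\ell_*}$, $\bar P=1-P$ and $W=PH\bar P+\bar PHP$. By eq. (7) and Lemma 2,

$$|{\rm Tr}\,\rho W|\le2\sum_z\|h_zP_{[z]}\|\,\|(1-P_{[z]})^{\rm l}\Omega\|=O(R^{-\infty}).$$

Let $\rho_d$ be the Gibbs state of $H-W$. It commutes with $P$, so ${\rm Tr}\,\rho_dW=0$. The Peierls–Bogoliubov inequality then gives $Z_d\le Z$. Hence

$$\|\rho^{1/2}-\rho_d^{1/2}\|^2\le{\rm Tr}\,\rho(\ln\rho-\ln\rho_d)=\ln\frac{Z_d}{Z}-\beta\,{\rm Tr}\,\rho W\le O(R^{-\infty}).$$

Since $\|\bar P\Omega\|=O(R^{-\infty})$, the operator $\Omega_{\ell_*}=P\rho_d^{1/2}$ is within $O(R^{-\infty})$ of $\Omega$. Multiplication by $G$ preserves this estimate.

*Step 2: a positive perturbation.* Let $H_0=H^{\ell_*}=\sum_zh_z'$ and $Q_z=P^\ell_{[z]}$. For the blocks where $Q_z\neq P_{[z]}$, all of which lie within $\ell_*+C$ of $x$, set

$$\mathcal W_z=-Q_zh_z'\bar Q_z-\bar Q_zh_z'Q_z+\ell_z^{\,j+2}\,\bar Q_z+\ell_z^{-j},\qquad \mathcal W=\sum_z\mathcal W_z .$$

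Eq. (7) gives $\|h_z'Q_z\|^2\le\ell_z^2$, so $\mathcal W\ge0$.

Let $H_s=H_0+s\mathcal W$, and let $\Omega^{(s)}=Z_d^{-1/2}Pe^{-\tau H_s}$ and $\Psi_s=G\Omega^{(s)}$. The Hamiltonian $H_1$ preserves the range of $P^\ell$, and equals $H^\ell$ plus a constant there.

By Step 1, $\Psi_0$ obeys the bounds of Lemma 2 up to $O(R^{-\infty})$. Together with both parts of eq. (7), this gives

$$\|\mathcal W^{\rm l}\Psi_0\|+\|\mathcal W^{\rm r}\Psi_0\|\le C\ell^{2-j}.\tag{10}$$

*Step 3: stationarity.* Take the expectation of eq. (9) in $\Psi_0$, with $O$ Hermitian. One side is real and the other imaginary, so both are $O(R^{-\infty})$.

We can write $E\coth(\tau E/2)=2/\tau+E^2\hat\gamma_2(E)$, where $\gamma_2(t)$ is integrable and decays exponentially. For an interior Hermitian $O'$, the operator

$$O=\frac2\tau O'+\int\gamma_2(t)\,[H_0,[H_0,O']](t)\,dt$$

is interior and Hermitian, and has $\tilde O=[H_0,O']$. Thus $\langle\Psi_0|[H_0,O']^+|\Psi_0\rangle=O(R^{-\infty})$.

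Choose $O'=\mathcal W(t)^2$, evolved with $H_0$, and integrate over time. We find that eq. (10) also holds for $\mathcal W(t)$ when $|t|\le\ell_*^{1/3}$.

*Step 4: comparison of $\Psi_0$ and $\Psi_1$.* The unitary $U_t=e^{itH_s}e^{-itH_0}$ is the time-ordered exponential of $is\mathcal W(t)$. For $|t|\le\ell_*^{1/3}$ it therefore commutes with $G$ up to $O(R^{-\infty})$. Using eigenbases, one checks the two identities

$$\partial_s\Omega^{(s)}=-\int\gamma(t)\,\big(e^{itH_s}\mathcal We^{-itH_s}\big)^+\Omega^{(s)}\,dt,$$

$$\Omega^{(1)}-\Omega^{(0)}=-\int\gamma(t)\,\big(T_t\,\Omega^{(0)}+\Omega^{(1)}T_t\big)\,dt,\qquad T_t=e^{itH_1}\mathcal We^{-itH_0}.$$

Since $\gamma\ge0$ and $\mathcal W\ge0$, the first identity gives $\|\Psi_1\|^2\le\|\Psi_0\|^2+O(R^{-\infty})$.

In the second, $T_t=U_t\mathcal W(t)$ with $s=1$. Multiply by $G$ and take the scalar product with $\Psi_0$. In the term containing $\Omega^{(1)}$, move $T_t^{\rm r}$ onto $\Psi_0$. Step 3 then gives $|\langle\Psi_0|\Psi_1-\Psi_0\rangle|\le C\ell^{2-j}$. Therefore

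$$\|\Psi_1-\Psi_0\|^2=\|\Psi_1\|^2-\|\Psi_0\|^2-2\,{\rm Re}\,\langle\Psi_0|\Psi_1-\Psi_0\rangle\le C\ell^{2-j}.$$

Finally, apply the projectors $P_z(M_z)$ for the cells where the two sets of thresholds differ. They commute with $G$ and change $\Psi_0$ by $O(\ell^{-\infty})$. They turn $\Omega^{(1)}$ into a multiple of $P^\ell e^{-\tau H^\ell}$. As $j$ is arbitrary, the lemma follows. ∎

### 4.3 Decay of the correlations

**Proposition 4.** *Let $\ell\le\ell_*$, and let $F$ be a bounded function of the points of both slices outside $B_\ell(x)$. Then, for every $j$,*

$$\big|\mathbb E[\Gamma_x\,c_x\,F]\big|\le C_j\,\ell^{-j}\sup|F|.\tag{11}$$

*Proof.* We may assume that $\ell$ is large, $|F|\le1$, and the probe has a single term (3). By Lemma 3 we may compute the expectation $\langle\cdot\rangle$ in $\Psi=G\Omega_\ell$.

We may also sandwich $A_1$ and $A_2$ between the projectors of the cells on which they act. Indeed these projectors fix $\Psi$ and commute with $F$. The operators $A_i$ then commute with $P^\ell$. The probe becomes

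$$A_1^{\rm l}A_2^{\rm r}-A_2^{\rm l}A_1^{\rm r}=\tfrac14\big(\{A_1^-,A_2^+\}-\{A_2^-,A_1^+\}\big).$$

For Hermitian $O$ and bounded $\Theta$, eq. (9) and its adjoint give

$$\langle\{O^-,\Theta\}\rangle=\langle[\Theta,\tilde O^+]\rangle+O(R^{-\infty})\|\Theta\|.\tag{12}$$

We apply the Lieb–Robinson bound again, now at the scale $\ell$, where $J\le C\ell^{1/2}$. It shows that $F$ commutes with $\tilde A_1$, with $O_2=[A_2,\tilde A_1]$ and with $\tilde O_2$, up to $O(\ell^{-\infty})$.

Eq. (12) with $O=A_1$ and $\Theta=FA_2^+$ gives

$$\langle F\{A_1^-,A_2^+\}\rangle=\langle F[A_2^+,\tilde A_1^+]\rangle+O(\ell^{-\infty})=\langle F\,O_2^-\rangle+O(\ell^{-\infty}).$$

The operator $O_2$ is Hermitian. Eq. (12) with $O=O_2$ and $\Theta=F$ shows that $\langle FO_2^-\rangle=O(\ell^{-\infty})$. The other anticommutator is treated in the same way. ∎

We record two consequences, valid in any weak field. The first follows at once from eqs. (5) and (11):

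$$|\mathbb E_\Gamma[c^i_xc^j_y]|\le C(1+|x-y|)^{-10}\qquad\text{for }|x-y|\le2\ell_*.\tag{13}$$

For the second, let $\phi$ be supported in $B_{2\ell_*}(x)$ and constant on $B_\ell(x)$, with $\ell\le\ell_*$. Then

$$|\mathbb E_\Gamma[c_xD_\phi]|\le C\ell^{-6}\sup|\nabla\phi|.\tag{14}$$

To see this, split $\phi-\phi(x)$ into dyadic pieces, each vanishing on a disc $B_{\ell'}(x)$ and constant outside $B_{4\ell'}(x)$. By Lemma 1, the corresponding $D$ can be truncated at $C\ell'^4\sup|\nabla\phi|$ with negligible error. Eqs. (5) and (11) bound the remaining contribution by $C\ell'^{-6}\sup|\nabla\phi|$, and we sum over $\ell'$.

Both bounds pass to every phase, with the same constants. In particular $\overline\sigma$ is finite. For a smooth cutoff $\chi$, equal to $1$ on the unit disc and supported in $B_2(0)$, the limit

$$\Sigma_{ij}=\lim_{\ell\to\infty}E_\nu\big[c_0^i\,D_{y^j\chi(y/\ell)}\big]\tag{15}$$

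also exists, uniformly in $\nu$.

## 5. Properties of the normal density

The matrix $\Sigma$ measures the correlation between a probe and the displacement of matter around it. In this section we show that Galilean invariance ties it to the response $b$, and we prove part (b) of the theorem.

### 5.1 Fluctuations of the displacement and of the density

Let $\mathcal N_f$ be the average of $N_{|\nabla f|^2}$ over the full period of imaginary time. The continuum form of the complex rotation [6,7] is

$$\mathbb E\exp\Big(D_f-\frac\beta8\,\mathcal N_f\Big)\le1.\tag{16}$$

Indeed, the left-hand side equals $\|e^{-\tau H_f}\|^2/Z$, where

$$H_f=e^{-N_f/2}\Big(H+\tfrac18N_{|\nabla f|^2}\Big)e^{N_f/2}.$$

This operator is $H$ plus an anti-Hermitian first order term. The Trotter formula and Hölder's inequality for Schatten norms therefore give $\|e^{-\tau H_f}\|^2\le Z$.

We deduce that in each phase, for $\phi\in C_c^\infty$,

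$$E_\nu D_\phi^2\le\frac\beta4\,n_\nu\int|\nabla\phi|^2.\tag{17}$$

To prove this, place translates $\phi_y$ with disjoint supports on a grid in the averaging square. Apply eq. (16) to $f=\theta\sum_y\pm\phi_y$ and average over the signs. Jensen's inequality gives

$$\mathbb E_\Gamma\sum_y\Big[\ln\cosh(\theta D_{\phi_y})-\frac{\beta\theta^2}8\,\mathcal N_{\phi_y}\Big]\le\mathbb E[\Gamma\ln\Gamma]\le p\ln R .$$

Average over the position of the grid and divide by the area $R$. By Lemma 1, the mean density in the square is independent of imaginary time up to boundary terms. Letting $R\to\infty$ and then $\theta\to0$ gives eq. (17).

We also need a lower bound on density fluctuations:

$$E_\nu N_h(X)^2\ge\frac1C\sum_{z\in3\mathbb Z^2}\min_{\square_z}h^2,\tag{18}$$

where $\square_z$ is the unit square at $z$. The same bound holds for $Y$.

To prove it, work with the weight $\Gamma_x$. Call a one-particle closed world line a *small loop* if it stays inside one of the squares $\square_z$ that meet the support of $h$. Condition on all other paths. The small loops in different squares are then independent, and form repulsive gases of bounded activity.

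In a given square there is no small loop with probability at least $1/C$. There is exactly one with probability at least $e^{-C\xi}/C$, where $\xi$ counts the other paths passing nearby. The conditional variance contributed by this square is thus at least $C^{-1}e^{-C\xi}\min h^2$. Since $\xi$ has bounded mean, eq. (18) follows. The same argument shows that $n_\nu\ge1/C$.

### 5.2 Response of a probe

Let $w=w_1(\cdot/\ell)$ with $w_1\in C_c^\infty$, and let $\partial_w=\sum_{y\in Y}w(y)\cdot\nabla_y$. For smooth local $F$, polynomially bounded together with its derivatives, we claim that

$$(E_\nu\,\partial_wF)^2\le\Big(\frac4\beta\,n_\nu\int|w|^2+O(\ell)\Big)\,E_\nu F^2.\tag{19}$$

Write each path as a straight line plus a bridge. The weight of a configuration is then $e^{-\mathcal S}$, where $\mathcal S$ is the interaction plus the sum of the squared displacements divided by $2\tau$. The weight $\Gamma_x$ is unaffected by $\partial_w$.

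Integration by parts at fixed bridges gives $\mathbb E[\Gamma_x\partial_wF]=\mathbb E[\Gamma_xFS]$, with $S=\partial_w\mathcal S-N_{{\rm div}\,w}(Y)$. Taking $F=S$ gives $\mathbb E[\Gamma_xS^2]=\mathbb E[\Gamma_x\partial_wS]$.

Two paths end at each point of $Y$, so the leading term of $\partial_wS$ is $(2/\tau)N_{|w|^2}(Y)$. Every other term contains a derivative of $w$, or a difference of its values at the ends of two interacting paths. By Lemma 1 these terms have expectation $O(\ell)$. The Cauchy–Schwarz inequality, averaged over $x$, proves eq. (19).

Now let $\mathcal C_w=\int w(z)\cdot c_z\,d^2z$. By eq. (13), uniformly in the phase,

$$E_\nu\,\partial_w\mathcal C_w=\int w\cdot b\,w+O(\ell),\qquad E_\nu\,\mathcal C_w^2=\int w\cdot\sigma w+O(\ell).\tag{20}$$

Take $w=\nabla\phi$, with $\phi=\ell\phi_1(\cdot/\ell)$. Eqs. (14) and (15) give $E_\nu[\mathcal C_wD_\phi]=\int w\cdot\Sigma w+o(\ell^2)$.

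Insert $F=D_\phi-s\,\mathcal C_w$ in eq. (19), use eq. (17), and let $\ell\to\infty$. With the notation $[M]=\int\nabla\phi_1\cdot M\nabla\phi_1$, we obtain for all real $s$

$$\big(n_\nu[1]-s[b]\big)^2\le\frac4\beta\,n_\nu[1]\Big(\frac\beta4\,n_\nu[1]-2s[\Sigma]+s^2[\sigma]\Big).$$

The two sides agree at $s=0$, so their slopes there must agree. Since $\phi_1$ is arbitrary, we conclude that

$$e\cdot\Sigma e=\frac\beta4\;e\cdot b\,e\tag{21}$$

for every direction and every phase.

### 5.3 Proof of part (b)

Eqs. (19) and (20) with $F=\mathcal C_w$ give $\underline b^{\,2}\le(4/\beta)\,n\,\overline\sigma$. Hence $n_n\le n$.

For divergence-free $w$ and $\Gamma=1$, we can instead integrate by parts in the slices alone:

$$\mathbb E\,\partial_wF=-2\int F\,\Omega\,\partial_w\Omega,\qquad \|\partial_w\Omega\|^2={\rm Tr}[\rho\,\mathcal P_w^2].$$

With $F=\mathcal C_w$, the Cauchy–Schwarz inequality and eq. (20) give $\underline b^{\,2}\le(4/\beta)\,n_n^\perp\,\overline\sigma$. Hence $n_n\le n_n^\perp$.

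It remains to find a probe with $\underline b>0$. Let $h=\ell h_1(\cdot/\ell)$, with $h_1\in C_c^\infty$ radial and non-zero, and consider

$$c^j=N_{\partial_jh}(X)\,N_h(Y)-N_h(X)\,N_{\partial_jh}(Y).$$

With $h'=e\cdot\nabla h$, translation invariance gives

$$e\cdot b\,e=2E_\nu[N_{h'}(X)N_{h'}(Y)]=E_\nu N_{h'}(X)^2+E_\nu N_{h'}(Y)^2-E_\nu D_{h'}^2 .$$

The first two terms are at least $\ell^2/C$ by eq. (18), while the last is bounded by eq. (17). So $\underline b>0$ for a large fixed $\ell$.

To obtain a bounded probe, replace each $N$ by $M\tanh(N/M)$. By Lemma 1, this changes $b$ by an amount that tends to zero as $M\to\infty$, uniformly in $\nu$. Since $\overline\sigma<\infty$, we have $n_n>0$. ∎

## 6. Algebraic decay of correlations

We now prove part (a). We construct a statistic $K$ that shifts by a known amount when a particle is moved from $0$ to $x$. We show that its fluctuations are governed by $n_s$, and deduce that such a move is costly.

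### 6.1 The phase profile

Fix $q>0$ and a small $\epsilon>0$. Let $r=|x|$ be large and $R=r^\epsilon$. Choose a smooth radial function $f_0$ that is constant for $|y|\le R$, vanishes for $|y|\ge r/2$, and is a smoothed logarithm in between. More precisely, we require $|\nabla^kf_0|\le C|y|^{-k}$ for $k=1,2$, and

$$f_0(0)=q\ln(r/R)+O(1),\qquad \int|\nabla f_0|^2=2\pi q^2\ln(r/R)+O(1).$$

Set $f=f_0-f_0(\cdot-x)$, $w=\nabla f$ and $I=\int|w|^2$.

Choose a probe that is within $\epsilon$ of the supremum (4). Rescale it so that $\overline\sigma=\beta\underline b/4$, which gives $\underline b\ge n_n-\epsilon$. Define

$$K_s=D_f-s\,\mathcal C_w,\qquad K=K_1,\qquad T(k)=\min\big(e^k,e^{2f_0(0)}\big).$$

Our goal is the estimate

$$\mathbb E\,T(\pm K)\le C\exp\Big[\Big(\frac\beta8\,n_s+C'\epsilon\Big)I\Big],\tag{22}$$

where $C'$ depends only on $\beta$. It suffices to treat the sign $+$, since the other follows from $f\to-f$.

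### 6.2 The bound with the total density

We first show that

$$\mathbb P\big(N_{|w|^2}(X)>(n+2\epsilon)I\big)=O(r^{-\infty}).$$

Suppose instead that this probability exceeds $r^{-j}$ along a sequence. Then

$$\Gamma\propto\exp\big(\theta\min[N_{|w|^2}(X)-(n+2\epsilon)I,\,0]\big)$$

is a weak field. For $\theta$ large and fixed, it gives $\mathbb E_\Gamma N_{|w|^2}\ge(n+\epsilon-o(1))I$.

However, $w$ is nearly constant on squares of side $\sqrt R$. By §2.2, $\mathbb E_\Gamma N_{|w|^2}\le(n+o(1))I$, which is a contradiction.

Every imaginary time has the same law. Jensen's inequality, applied to the excess over $(n+2\epsilon)I$, therefore shows that $\mathcal N_f\le(n+3\epsilon)I$ outside an event of probability $O(r^{-\infty})$. On this good event, eq. (16) gives

$$\mathbb E\big[e^{D_f};\ \mathcal N_f\le(n+3\epsilon)I\big]\le\exp\Big[\frac\beta8\,(n+3\epsilon)I\Big].\tag{23}$$

### 6.3 Subtracting the normal component

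We now switch on the probe gradually. To keep all weights polynomially bounded, we replace the exponential by

$$\Phi(k)=e^a\ln(1+e^{k-a}).$$

Let $\Phi_s$ be the convolution of $\Phi$ with a Gaussian of variance

$$\vartheta(s)=\big[(2s-s^2)\,\overline\sigma+2\epsilon(1-s)\big]I,\qquad 0\le s\le1,$$

and take $a=2f_0(0)+\vartheta(1)$. One checks that

$$0<\Phi_s'\le e^a,\qquad 0<\Phi_s''\le e^a,\qquad|\Phi_s'''|\le\Phi_s''.$$

Moreover $\frac12\min(e^k,e^a)\le\Phi(k)\le e^k$, which gives

$$\Phi_0(k)\le e^{\epsilon I+k},\qquad\Phi_1(k)\ge\tfrac14\,e^{\overline\sigma I/2}\,T(k).\tag{24}$$

Differentiating along the interpolation, we find

$$\frac{d}{ds}\mathbb E\,\Phi_s(K_s)=\big[(1-s)\overline\sigma-\epsilon\big]I\;\mathbb E\,\Phi_s''(K_s)-\int\mathbb E\big[w(z)\cdot c_z\;\Phi_s'(K_s)\big]\,d^2z.\tag{25}$$

We will show that the second term compensates the first.

*Localization.* Fix $z$ in the support of $w$, and let $d\ge R$ be its distance to $\{0,x\}$. Put $\chi_z=\chi((\cdot-z)/\ell_*)$. Define $K^{(z)}$ from $K_s$ by replacing $f$ with $f-\chi_z(f-f(z))$, and by dropping the probes $c_y$ with $|y-z|<2\ell_*$.

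Then $K^{(z)}$ depends only on the points outside $B_{\ell_*}(z)$. Proposition 4 with $\Gamma=1$ gives

$$\mathbb E[c_z\,\Phi_s'(K^{(z)})]=O(r^{-\infty}).$$

Except on an event of probability $O(r^{-\infty})$, the disc $B_{2\ell_*}(z)$ contains at most $\ell_*^3$ points. In that case $|K_s-K^{(z)}|\le C\ell_*^4/d$, and

$$K_s-K^{(z)}=w(z)\cdot\Delta_z+O(\ell_*^5/d^2),\qquad \Delta_z=D_{(\cdot-z)\chi_z}-s\int_{|y-z|<2\ell_*}c_y\,d^2y .$$

We expand $\Phi_s'$ about $K_s$, using $|\Phi_s'''|\le\Phi_s''$. The errors, relative to $\mathbb E\,\Phi_s''(K_s)$, sum to at most $C\ell_*^8\int d^{-3}d^2z\le C\ell_*^8/R$, which tends to zero. The integral in eq. (25) is therefore

$$\mathbb E\big[\Phi_s''(K_s)\,(\mathcal Y+o(1))\big]+O(r^{-\infty}),\qquad\mathcal Y=\int(w(z)\cdot c_z)\,(w(z)\cdot\Delta_z)\,d^2z .$$

*Averaging.* Adding a pair $(u,v)$ changes $K_s$ by at most $C(1+|u-v|)/R$. Hence $\Gamma\propto\Phi_s''(K_s)+1/r$ is a weak field, with $p$ independent of $s$ and $r$.

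By eqs. (13) and (14), we may replace $\ell_*$ in $\Delta_z$ by a large fixed $\ell$. The error in $\mathbb E_\Gamma\mathcal Y$ is at most $C\ell^{-6}I$. The integrand is then a fixed local observable, and we average it over squares of side $\sqrt R$, on which $w$ is nearly constant.

In any phase, eqs. (15) and (21) give the mean value of this observable, per unit of $|w|^2$ and up to $O(\ell^{-6})$:

$$\frac\beta4\,e\cdot b\,e-s\,e\cdot\sigma e\ \ge\ (1-s)\,\overline\sigma .$$

Consequently $\mathbb E_\Gamma\mathcal Y\ge[(1-s)\overline\sigma-\epsilon/2]\,I$ for large $r$, uniformly in $s$. The term $1/r$ added to the weight contributes only $O(\ln r/r)$, by eqs. (13) and (14).

The right-hand side of eq. (25) is thus at most $o(1)$, and

$$\mathbb E\,\Phi_1(K)\le\mathbb E\,\Phi_0(D_f)+o(1).$$

We bound the right-hand side by eqs. (23) and (24). The event excluded in eq. (23) is negligible, because $\Phi_0(k)\le r^C(1+|k|)$. Since $\overline\sigma/2=\beta\underline b/8\ge\beta(n_n-\epsilon)/8$, we arrive at eq. (22).

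### 6.4 Proof of part (a)

By translation invariance, with $\square$ the unit square at the origin,

$$g_1(x)=\int_\square du\int\Omega(X\cup u,Y)\,\Omega(X\cup(u+x),Y)\,dX\,dY .$$

Let $K'$ and $K''$ be the values of $K$ on the two configurations in the integrand. The probes in $\mathcal C_w$ are far from both added points, so $K''-K'=2f_0(0)$. Distinguishing whether or not the truncation in $T$ is active, we obtain

$$1\le e^{-f_0(0)}\Big(\sqrt{T(-K')\,T(K'')}+\sqrt{T(-K')}+\sqrt{T(K'')}\Big).$$

We insert this in the integral and apply the Cauchy–Schwarz inequality. Each factor takes the form $\mathbb E[N\,T(\pm K)]$ or $\mathbb E N$, where $N$ counts the points of $X$ in a unit square. By Lemma 1, $\mathbb E[N\,T]\le r^\epsilon\,\mathbb E\,T+O(r^{-\infty})$. Eq. (22) then gives

$$g_1(x)\le C\,r^\epsilon\exp\Big[-f_0(0)+\Big(\frac\beta8n_s+C'\epsilon\Big)I\Big]\le C\,r^\epsilon\,(r/R)^{-q+q^2n_s\lambda^2/4+4\pi C'\epsilon q^2}.$$

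Choose $q=2\alpha'$ with $\max(\alpha,0)<\alpha'<1/(n_s\lambda^2)$. Then $-q+q^2n_s\lambda^2/4\le-\alpha'$, and taking $\epsilon$ small proves the claim for large $r$. For bounded $r$ it follows from $g_1(x)\le g_1(0)\le C$. ∎

### 6.5 The gas in a finite box

The theorem is uniform in $L$, so it also bounds the condensate that appears in a finite sample. Since $g_1\ge0$, the most occupied orbital is the uniform one. Its density obeys

$$n_0=\frac1{L^2}\int g_1(x)\,d^2x\le C\,L^{-\alpha}\qquad\text{for all }\alpha<\min\Big(2,\frac1{n_s\lambda^2}\Big).$$

This is the upper half of the finite-size scaling estimated in [1]. Conversely, a decay no faster than $r^{-\eta}$ requires $n_s\lambda^2\ge1/\eta$.

## 7. Conclusions and outlook

We have shown that the normal component can be removed from the Mermin–Wagner exponent of a quantum gas in continuous space. The resulting bound has the form of eq. (1). It holds without any assumption of weak coupling, small density fluctuations or uniqueness of the phase. Several questions remain open.

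*A matching lower bound.* We have not proved that $g_1$ decays algebraically in any regime, nor that $n_s$ is ever positive. Either statement requires control of vortices.

*The two normal densities.* We have proved $n_n\le n_n^\perp$, but not equality. In a single isotropic phase, equality amounts to saying that the optimal detector of a slow shear can be approximated by a sum of local probes. The agreement with Landau's formula in §2.4 suggests that this is so in an ordinary superfluid.

*The size of the correction.* Our proof that $n_n>0$ gives no useful numerical value. However, eq. (4) is variational and involves only particle positions at two imaginary times. Any probe evaluated in path-integral calculations would give a lower estimate of $n_n$, and hence of the exponent.

*Singular interactions.* The smoothness of $V$ enters the momentum cutoffs of Section 3 and the integration by parts of §5.2. Hard discs would need a different treatment of these steps.

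## References

[1] Z. Hadzibabic and J. Dalibard, *Two-dimensional Bose fluids: An atomic physics perspective*, arXiv:0912.1490.

[2] B. D. Josephson, Phys. Lett. **21**, 608 (1966).

[3] M. Holzmann and G. Baym, arXiv:cond-mat/0703755; M. Holzmann, G. Baym, J.-P. Blaizot and F. Laloë, arXiv:cond-mat/0508131.

[4] P. C. Hohenberg, Phys. Rev. **158**, 383 (1967); M. Bouziane and Ph. A. Martin, J. Math. Phys. **17**, 1848 (1976).

[5] R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).

[6] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[7] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992); C. Benassi, J. Fröhlich and D. Ueltschi, arXiv:1612.02478.

[8] C. Garban and A. Sepúlveda, *Quantitative bounds on vortex fluctuations in 2d Coulomb gas and maximum of the integer-valued Gaussian free field*, Proc. London Math. Soc. (2023).

[9] J. Park and W. Wu, *Two dimensional Villain model in the BKT phase*, arXiv:2610.10083.

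[10] OpenAI, *BKT universality for height and planar spin fields*, preprint (2026), github.com/openai/math.

[11] S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions II*, in *Asymptotic Problems in Probability Theory* (Longman, 1993).

[12] E. Bolthausen, Ann. Probab. **10**, 1047 (1982).

[13] M. B. Hastings, Phys. Rev. B **76**, 201102 (2007).

[14] T. Kuwahara and K. Saito, Phys. Rev. Lett. **127**, 070403 (2021); C. Rubiliani, C. Shang and T. Kuwahara, arXiv:2611.00776.

[15] G. Baym, in *Mathematical Methods in Solid State and Superfluid Theory* (Oliver and Boyd, 1969).

[16] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, Les Houches 1970 (Gordon and Breach, 1971).

[17] R. R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris Sér. I **312**, 259 (1991).

[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).
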